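\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Unimodular covers and triangulations of polytopes with long edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The length of an edge of an integral polytope is one less than the number of lattice points on it. Gubeladze proved that a $d$-dimensional integral polytope has the integer decomposition property if its edges are long enough in terms of $d$. The stronger conclusion, that the polytope is a union of unimodular simplices, was known for large dilations. We prove it for all polytopes whose edges are long enough in terms of $d$. We also show that such polytopes have unimodular triangulations when $d=3$, and in every dimension if the bound on the edges may depend on the subdeterminants of the facet normals. The last result extends Liu's theorem on large dilations to all polytopes with long edges and a given normal fan.
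\end{abstract}

\section{Introduction}

A basic theme in the study of lattice polytopes is that a polytope which is large enough can be built from simplices of the smallest possible volume; see the survey \cite{HPPS}. In most theorems of this kind, ``large'' means a large dilation. In this paper we show that long edges suffice.

Let $P \subset \bb R^d$ be a $d$-dimensional \emph{integral} polytope, meaning that its vertices lie in $\bb Z^d$. An integral $d$-simplex of volume $1/d!$ is called \emph{unimodular}. We say that $P$ has a \emph{unimodular cover} if it is a union of unimodular simplices, and a \emph{unimodular triangulation} if these can be chosen to meet face to face. Either property implies the \emph{integer decomposition property}: for all $n \ge 1$, each lattice point of $nP$ is a sum of $n$ lattice points of $P$. All three properties can fail for $d \ge 3$, but they hold for large dilations.

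\begin{thm} \label{thm:known}
Let $P$ be a $d$-dimensional integral polytope and $c$ a positive integer.
\begin{enumerate}[label=(\alph*)]
\item (Bruns--Gubeladze \cite{BG02}.) There is a constant $\gamma_d$, depending only on $d$, such that $cP$ has a unimodular cover whenever $c \ge \gamma_d$.
\item (Liu \cite{Liu}.) If $c$ is large enough in terms of $P$, then $cP$ has a unimodular triangulation.
\end{enumerate}
\end{thm}

Part (b) strengthens the theorem of Knudsen, Mumford, and Waterman \cite{KKMS}, which provides one such $c$. For $d=3$, Kantor and Sarkaria \cite{KS03} showed that $c=4$ always works, and Santos and Ziegler \cite{SZ13} showed that every $c \ge 6$ does.

The \emph{length} of an edge of $P$ is the number of lattice points on it minus one. In toric terms, the edge lengths are the degrees of an ample line bundle on the invariant curves. The edges of $cP$ have length at least $c$, but a typical polytope with long edges is not a dilation of any smaller integral polytope. Answering a question from the workshop \cite{HHM07}, Gubeladze \cite{Gub12} proved that edges of length at least $4d(d+1)$ force the integer decomposition property. For simplices with long edges he also found a cover by lattice parallelepipeds. To our knowledge, it has remained open whether long edges force a unimodular cover. Our first result settles this.

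\begin{thm} \label{thm:cover}
For every $d$ there is a constant $\ell_d$ such that every $d$-dimensional integral polytope whose edges all have length at least $\ell_d$ has a unimodular cover.
\end{thm}

Since $\gamma_d$ can be taken polynomial in $d$ (see \cite[Chapter 3]{BG09}), the proof gives $\ell_d = d^{O(d^2)}$. Our second result concerns triangulations. Let $\Delta(P)$ be the largest absolute value of the determinant of $d$ primitive facet normals of $P$.

\begin{thm} \label{thm:triang}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is a constant $\ell$ such that every $3$-dimensional integral polytope whose edges all have length at least $\ell$ has a unimodular triangulation.
\item For all $d$ and $\Delta$ there is a constant $\ell(d,\Delta)$ such that every $d$-dimensional integral polytope $P$ with $\Delta(P) \le \Delta$ whose edges all have length at least $\ell(d,\Delta)$ has a unimodular triangulation.
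\end{enumerate}
\end{thm}

The number $\Delta(P)$ depends only on the normal fan. So part (b) contains Theorem~\ref{thm:known}(b). On a fixed projective toric variety, it applies to every ample line bundle of large degree on all invariant curves, and not only to the large powers of one bundle.

The starting point of the proofs is the idea behind \cite{Liu}. There, a large dilation factor is written as a combination of two coprime factors, and the constructions for the two factors are made compatible by means of canonical subdivisions. A polytope with long edges has no dilation factor to decompose. We instead use $d+1$ coprime factors in different \emph{parts} of the polytope, and join the parts using the Chinese remainder theorem. This gives the following structure theorem, from which Theorem~\ref{thm:cover} is immediate.

\begin{thm} \label{thm:structure}
Let $c_0, \dots, c_d$ be pairwise coprime positive integers. Let $P$ be a $d$-dimensional integral polytope whose edges all have length at least
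\[
c_0 c_1 \cdots c_d \, (6d+6)^{d^2+1}.
\]
Then $P$ has a triangulation in which every $d$-simplex has the form $p + c_k S$, for some $p \in \bb Z^d$, some $k$, and some integral simplex $S$.
\end{thm}

For Theorem~\ref{thm:triang} we must also subdivide these simplices so that neighbors with different factors agree on their common faces. Here we use Liu's canonical triangulation of Cayley sums, his method of lowering indices under a dilation with no divisibility assumption, and a barycentric construction of Adiprasito, Liu, and Temkin \cite{ALT18}.

We do not prove that, for $d \ge 4$, the bound in Theorem~\ref{thm:triang}(b) can be made independent of $\Delta$. Our argument would give this if the exponent in Proposition~\ref{prop:extend} could be bounded in terms of $d$ and $c$ alone. We also make no claim that our unimodular triangulations are regular.

Section~\ref{sec:prelim} fixes notation and recalls the canonical triangulations we need. In Section~\ref{sec:dilated} we triangulate polytopes with long edges by dilated simplices. In Section~\ref{sec:box} we extend unimodular triangulations from the boundary of a simplex to its interior. Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:cover} and~\ref{thm:triang}.

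\section{Preliminaries} \label{sec:prelim}

\subsection{Polytopes}

Faces are nonempty, and we identify a simplex with its set of vertices when convenient. For an integral polytope $Q$, let $L(Q)$ be the lattice generated by the differences of its vertices, let $V(Q)$ be the real span of $L(Q)$, and let $N(Q) = V(Q) \cap \bb Z^d$. The \emph{index} of $Q$ is $[N(Q) : L(Q)]$. An integral simplex of any dimension is \emph{unimodular} if its index is $1$.

For an integral simplex $\sigma$ of positive dimension, let $g(\sigma)$ be the largest integer $m$ such that all vertices of $\sigma$ are congruent modulo $m\bb Z^d$. If $\tau$ is a face of $\sigma$ of positive dimension, then $g(\sigma)$ divides $g(\tau)$.

We write $\abs{X}$ for the union of the cells of a complex $X$. For placing, pulling, and Delaunay triangulations we refer to \cite{DRS}.

\subsection{Edgewise subdivisions}

Unless stated otherwise, the vertices of a simplex are ordered lexicographically as points of $\bb R^d$. Let $S$ have vertices $v_0 < \dots < v_k$ and barycentric coordinates $\lambda_0, \dots, \lambda_k$. The \emph{edgewise subdivision} $\Gamma_n S$ is the triangulation of $S$ cut out by the hyperplanes
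\[
\lambda_i + \lambda_{i+1} + \dots + \lambda_j \in \tfrac1n \bb Z, \qquad 0 \le i \le j \le k;
\]
see \cite{KKMS, HPPS}. It restricts to $\Gamma_n F$ on every face $F$, so $\Gamma_n X$ is defined for any simplicial complex $X$. Since $\sum \lambda_i = 1$, rotating the vertex order cyclically does not change $\Gamma_n S$.

Each maximal simplex of $\Gamma_n S$ is the convex hull of a path whose steps are the vectors $(v_i - v_{i-1})/n$ in some order. The steps are lexicographically positive, so the path lists its vertices in lexicographic order. It follows that
\begin{equation} \label{eq:compose}
\Gamma_m \Gamma_n X = \Gamma_{mn} X.
\end{equation}
If $S$ is integral, we call $c\,\Gamma_c S$ the \emph{standard} triangulation of $cS$. Its maximal simplices are integral and have lattice $L(S)$.

\subsection{Cayley sums}

Let $G$ be an integral simplex with any ordering of its vertices. Consider an ordered list of \emph{rows} $R_r = p_r + a_r G$, $1 \le r \le m$, where $p_r \in \bb Z^d$ and the $a_r$ are positive integers. Suppose that the images of the rows in $\bb R^d / V(G)$ are affinely independent points. Their convex hull $C = \Cay(R_1, \dots, R_m)$ is a \emph{Cayley sum over $G$}. Its faces are obtained by deleting rows and replacing $G$ by a face. Its relative interior consists of the points
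\[
\sum_r \mu_r p_r + \Bigl( \sum_r \mu_r a_r \Bigr) y,
\]
where $\mu_r > 0$, $\sum \mu_r = 1$, and $y$ is in the relative interior of $G$. The \emph{Cayley lattice} of $C$ is generated by $L(G)$ and the differences of the vertices of $C$.

\begin{thm}[{Liu \cite[Theorem 3.4]{Liu}}] \label{thm:Gamma}
Every such Cayley sum $C$ has a triangulation $\Gamma(C)$ into integral simplices with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma(C)$ restricts to $\Gamma(C')$ on each face $C'$, taken with the induced orders.
\item The lattice of each maximal simplex of $\Gamma(C)$ is the Cayley lattice of $C$.
\item If $m=1$, then $\Gamma(C)$ is a translate of the standard triangulation of $a_1 G$ for the given vertex order.
\item Let $S$ be a simplex whose ordered vertices are $v$ followed by those of $G$. For $0 \le j \le c-2$, the standard triangulation of $cS$ restricts to $\Gamma$ on the layer $\Cay\bigl( (j+1)v + (c-j-1)G,\ jv + (c-j)G \bigr)$.
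\end{enumerate}
\end{thm}

Parts (a) and (b) are the cited theorem for a single simplex $G$, and (c) is noted directly after it. Part (d) holds because the construction of $\Gamma(cS)$ in \cite[Section 3.4]{Liu} begins by cutting off these layers.

\section{Triangulations by dilated simplices} \label{sec:dilated}

\subsection{Flags}

Let $P$ and $c_0, \dots, c_d$ be as in Theorem~\ref{thm:structure}. Put $C = c_0 \cdots c_d$ and $\Lambda = 6(d+1)$, so that all edges have length at least $\ell := C\Lambda^{d^2+1}$. For $1 \le i \le k \le d$, let
\[
n_{k,i} = C \Lambda^{d(d-i) + (d-k) + 1}.
\]
Comparing exponents gives $n_{k,i} \ge C\Lambda$ and, for $k<d$,
\begin{align}
\ell &\ge \Lambda\, n_{k+1,j} && (1 \le j \le k+1), \label{eq:n1} \\
n_{k,i} &\ge \Lambda\, n_{k+1,j} && (i \le k,\ i \le j \le k+1), \label{eq:n2} \\
n_{m,i} &\ge \Lambda\, n_{k+1,k+1} && (i \le k \le m \le d). \label{eq:n3}
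\end{align}

For every affine subspace $A$ which meets $\bb Z^d$, fix once and for all a point $u_A \in A \cap \bb Z^d$.

For $0 \le k \le d$, a \emph{$k$-flag} consists of a vertex $v$ of $P$, linearly independent vectors $e_1, \dots, e_k \in \bb Z^d$, and segments
\[
I_i = [\,p_i,\ p_i + n_{k,i} e_i\,] \subset P, \qquad 1 \le i \le k,
\]
such that $p_i \in A_{i-1}$, where $A_i := v + \Span(e_1, \dots, e_i)$. The points $p_i$ need not be integral. A \emph{center} of the flag is a point $x \in \bb Z^d$ of the form
\begin{equation} \label{eq:center}
x = \frac{v + q_1 + \dots + q_k}{k+1}, \qquad q_i \text{ in the middle third of } I_i,
\end{equation}
which satisfies
\begin{equation} \label{eq:cong}
x \equiv u_{A_j} \pmod{c_j \bb Z^d} \qquad \text{for } 0 \le j \le k.
\end{equation}
Centers lie in $P$, and the centers of $0$-flags are the vertices of $P$.

\begin{prop} \label{prop:center}
Every flag has a center.
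\end{prop}

\begin{proof}
All the points $u_{A_j}$ lie in $A_k \cap \bb Z^d$. By the Chinese remainder theorem, \eqref{eq:cong} has a solution in $A_k \cap \bb Z^d$, and the set of such solutions is invariant under translation by each $Ce_i$. The points \eqref{eq:center} fill a parallelepiped in $A_k$ with edge vectors $\frac{n_{k,i}}{3(k+1)} e_i$. Since $n_{k,i} \ge 3(k+1)C$, this parallelepiped contains a solution.
\end{proof}

The next proposition is the heart of the argument. It says that inside a cap of $P$ which cuts off no center of a $(k+1)$-flag, the subspace $A_k$ does not depend on the flag.

\begin{prop} \label{prop:cap}
Let $\xi$ be an affine function with $\min_P \xi = 0$, let $t > 0$, and let $0 \le k \le m \le d$. Suppose that $\xi \ge t$ at every center of every $(k+1)$-flag. Let $x$ be a center of a $k$-flag with subspaces $A_i$, and let $y$ be a center of an $m$-flag with subspaces $A'_i$. If $\xi(x) \le t$ and $\xi(y) \le t$, then $A_k = A'_k$.
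\end{prop}

\begin{proof}
Suppose $A_k \ne A'_k$, so that $k < d$. Let $K = \{ z \in P : \xi(z) \le \Lambda t/2 \}$. Since $\xi \ge 0$ on $P$, formula \eqref{eq:center} shows that $\xi \le (d+1)t$ at the vertex and at the points $q_i$ of either flag. Each $q_i$ is a convex combination of the endpoints of $I_i$ with weights at least $1/3$. So the vertices and segments of both flags lie in $K$.

Let $v_0$ be a vertex of $P$ with $\xi(v_0) = 0$. We construct a $(k+1)$-flag with vertex $v_0$ whose segments lie in $\{\xi \le t/2\}$. By Proposition~\ref{prop:center} it has a center, at which $\xi \le t/2$. This will be a contradiction.

Suppose that the first $j-1$ segments have been chosen, where $1 \le j \le k+1$. Let $B$ be the $(j-1)$-dimensional affine subspace through $v_0$ which they determine. It is enough to find a segment
\[
[p, p + ne] \subset K \quad \text{with} \quad p \in B, \quad e \in \bb Z^d, \quad p + e \notin B, \quad n \ge \Lambda\, n_{k+1,j}.
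\]
Indeed, the homothety with center $v_0$ and ratio $1/\Lambda$ preserves $B$ and maps $K$ into $P \cap \{\xi \le t/2\}$. An initial part of the image of the segment can then serve as the $j$-th segment. We consider three cases.

\textbf{Case 1:} Some vertex of $P$ in $K$ is not in $B$.

The vertices of $P$ in the cap $K$ induce a connected subgraph of the graph of $P$, and $v_0 \in B$ is one of them. So some edge of $P$ in $K$ has exactly one endpoint in $B$. This edge works by \eqref{eq:n1}.

In the other two cases all vertices of $P$ in $K$ lie in $B$. In particular $A_0 \subset B$ and $A'_0 \subset B$.

\textbf{Case 2:} $A_k \not\subset B$.

Let $i \ge 1$ be minimal with $A_i \not\subset B$. Since $A_{i-1} \subset B$, we have $i \le j$, and the $i$-th segment of the flag of $x$ starts in $B$ and leaves it. This segment works by \eqref{eq:n2}.

\textbf{Case 3:} $A_k \subset B$.

Comparing dimensions gives $j = k+1$ and $B = A_k$. Hence $A'_k \not\subset B$. Let $i$ be minimal with $A'_i \not\subset B$, so that $1 \le i \le k$. The $i$-th segment of the flag of $y$ works by \eqref{eq:n3}.
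\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

\begin{proof}
The centers of all flags form a finite subset of $P \cap \bb Z^d$ which contains the vertices of $P$. The \emph{level} of a center is the largest $k$ for which it is a center of a $k$-flag. List the centers in order of decreasing level, and let $X$ be the corresponding placing triangulation of $P$.

Let $\sigma$ be a $d$-simplex of $X$, let $x$ be its last vertex in the list, and let $k$ be the level of $x$. By the definition of placing, there are an affine function $\xi$ and a number $t$ such that $\xi = t$ on the facet of $\sigma$ opposite $x$, $\xi \ge t$ at all centers listed before $x$, and $\xi(x) < t$. Add a constant so that $\min_P \xi = 0$; then $t > 0$.

All centers of $(k+1)$-flags are listed before $x$. Every vertex $y$ of $\sigma$ is a center of an $m$-flag with $m \ge k$, and $\xi(y) \le t$. By Proposition~\ref{prop:cap}, all these flags have the same $k$-dimensional subspace $A$. By \eqref{eq:cong}, all vertices of $\sigma$ are congruent to $u_A$ modulo $c_k \bb Z^d$.
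\end{proof}

\subsection{Bounded facet normals}

When the facet normals are bounded, we can also control the shapes of the simplices. It is important below that $B$ does not depend on $N$.

\begin{prop} \label{prop:graded}
Fix $d$, $\Delta$, and distinct primes $a_0, \dots, a_d$. There is a constant $B$ such that for every $N \ge 1$ there is a constant $\ell$ with the following property. Let $P \subset \bb R^d$ be a $d$-dimensional integral polytope whose primitive facet normals have entries at most $d\Delta$ in absolute value, and whose edges have length at least $\ell$. Then $P$ has a triangulation into integral simplices in which every simplex $\sigma$ of positive dimension satisfies
\[
\diam \sigma \le B\, g(\sigma) \qquad \text{and} \qquad a_k^N \mid g(\sigma) \text{ for some } k.
\]
\end{prop}

\begin{proof}
There are only finitely many possible facet normals, hence finitely many possible primitive edge vectors and lattices $N(G)$ of faces $G$. We first show that there is $\kappa = \kappa(d,\Delta) \ge 1$ such that the following hold whenever all edges have length at least $\ell$.
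\begin{enumerate}[label=(\roman*)]
\item If $p \in P$ is within distance $r \le \ell/\kappa$ of two faces $F$ and $G$, then $F \cap G \ne \emptyset$ and $\dist(p, F \cap G) \le \kappa r$.
\item If $G$ is a face, $p \in G$, and $m \le \ell/\kappa$ is a positive integer, then every coset of $mN(G)$ in $\aff(G) \cap \bb Z^d$ contains a point of $G$ within distance $\kappa m$ of $p$.
\end{enumerate}
In this paragraph and the next, implied constants depend only on $d$ and $\Delta$. Let $f_i \ge 0$ be the primitive facet inequalities of $P$. If $f_i(v) > 0$ at a vertex $v$, then $f_i$ decreases along some edge at $v$, so $f_i(v) \ge \ell$. For (i), let $f$ be the sum of the $f_i$ which vanish on $F$ or on $G$. Then $f(p) = O(r)$, so $f(p) < \ell$ if $\kappa$ is large. Hence $f$ vanishes at some vertex, which lies in $F \cap G$. The distance estimate is Hoffman's bound \cite{Hof52}: the distance from a point to a nonempty polyhedron is at most the largest violation of its inequalities times a constant depending only on their normals.

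For (ii), let $\rho \le \ell$. Near each vertex $v$, the face $G$ contains the simplex spanned by $v$ and the points $v + \rho e$, for $\dim G$ independent primitive edge vectors $e$. So $G$ contains a ball of $\aff(G)$ with radius $\Omega(\rho)$ within distance $O(\rho)$ of $v$. Taking convex combinations of these balls gives the same statement with $p$ in place of $v$. The covering radius of $mN(G)$ is $O(m)$, so (ii) follows by taking $\rho$ to be a suitable multiple of $m$.

Now put
\[
A = a_0 \cdots a_d, \qquad D = 2\kappa A^N, \qquad R_k = 2(N+1)D\,(4\kappa)^{d-k}, \qquad \ell = 2\kappa R_0 .
\]
For each face $F$ of $P$, including $P$ itself, choose a vertex $u_F$ of $F$. With $k = \dim F$, define
\[
\phi_F(x) = \min \Bigl( 2R_k - \dist(x,F),\ \min_{\dim E < k} \bigl( \dist(x,E) - \tfrac12 R_{\dim E} \bigr) \Bigr),
\]
where $E$ ranges over faces of $P$. The function $\phi_F$ is $1$-Lipschitz. Let $e_F(x)$ be the element of $\{0, \dots, N\}$ closest to $\lfloor \phi_F(x)/D \rfloor$. Call $x \in P \cap \bb Z^d$ \emph{admissible} if
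\[
x \equiv u_F \pmod{a_{\dim F}^{\,e_F(x)}\, \bb Z^d} \qquad \text{for all faces } F.
\]

Fix $p \in P$, and let $G_p$ be the smallest face containing $p$. Let $e_F^+$ and $e_F^-$ be the maximum and minimum of $e_F$ on the ball of radius $D/2$ about $p$. They differ by at most $1$. Call $F$ \emph{active} if $e_F^+ > 0$; this implies $\phi_F(p) > 0$.

Suppose that $F$ is active of dimension $k$, and that $G$ is a face within distance $2R_k$ of $p$. Then $F \subset G$. Otherwise, by (i), $F \cap G$ would be a face of some dimension $j<k$ within distance $2\kappa R_k \le R_j/2$ of $p$, contradicting $\phi_F(p)>0$. Consequently the active faces all lie in $G_p$, and they have distinct dimensions. In particular, the vertices of $P$ are admissible.

Let $m^{\pm} = \prod_F a_{\dim F}^{\,e_F^{\pm}}$, so that $m^+ \le A^N$ and $m^+ \le A m^-$. By the Chinese remainder theorem, the congruences with exponents $e_F^+$ are satisfied by a coset of $m^+ N(G_p)$ in $\aff(G_p) \cap \bb Z^d$. By (ii), they have a solution $y \in G_p$ with $\abs{y-p} \le \kappa m^+ \le D/2$. This point is admissible. Moreover, all admissible points within distance $D/2$ of $p$ are congruent modulo $m^- \bb Z^d$.

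Next, let $k$ be minimal such that some $k$-face $F$ is within distance $R_k$ of $p$. Then $\phi_F(p) \ge R_d/2 = (N+1)D$, so $e_F^- = N$ and $a_k^N$ divides $m^-$.

Take the Delaunay subdivision of the admissible points, and refine it to a triangulation by pulling. The vertices of a maximal simplex are among the admissible points closest to some $z \in \bb R^d$. Let $p$ be the point of $P$ closest to $z$, and let $y$ and $m^\pm$ be as above. The vector $z-p$ is an outer normal to $P$ at $p$, so it is orthogonal to $G_p$. For each vertex $x$ of the simplex we get
\[
\abs{z-p}^2 + \abs{x-p}^2 \le \abs{z-x}^2 \le \abs{z-y}^2 = \abs{z-p}^2 + \abs{y-p}^2 .
\]
Thus $\abs{x-p} \le \kappa m^+ \le D/2$. So every face $\sigma$ of the simplex of positive dimension has $m^- \mid g(\sigma)$ and $\diam \sigma \le 2\kappa A m^-$. We may take $B = 2\kappa A$.
\end{proof}

\section{Box points and boundary triangulations} \label{sec:box}

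Throughout this section $c \ge d+2$ is an integer, and $X$ is a triangulation of an integral polytope in $\bb R^d$ into integral simplices. We write a point of $c\sigma$, for $\sigma \in X$, as $\sum_u \lambda_u u$, where $u$ runs over the vertices of $\sigma$, $\lambda_u \ge 0$, and $\sum \lambda_u = c$. All refinements are triangulations into integral simplices.

\subsection{Separating a subcomplex}

The first construction is a relative form of a barycentric subdivision from \cite[Section 3]{ALT18}.

\begin{prop} \label{prop:separate}
Let $W$ be a subcomplex of $X$. There is a refinement $X'$ of $cX$ such that:
\begin{enumerate}[label=(\alph*)]
\item $X'$ is standard on $cG$ for all $G \in W$.
\item For each maximal $\sigma \in X$, the maximal simplices of $X'$ in $c\sigma$ have lattice $L(\sigma)$.
\item If a simplex of $X'$ meets $c\abs{W}$, then the intersection is a single face, and this face lies in $cG$ for some $G \in W$.
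\end{enumerate}
\end{prop}

\begin{proof}
For $F \in X$, let $b_F$ be the sum of the vertices of $F$ and let $\#F$ be their number. Let $G \in X$, and let $F_1 \supsetneq \dots \supsetneq F_m \supseteq G$ be simplices of $X \setminus W$. Consider the rows
\[
b_{F_i} + (c - \#F_i)\, G \qquad (1 \le i \le m).
\]
If $G \in W$, we may append the row $cG$, and in that case we allow $m=0$. Fix a vertex $w$ of $G$. Modulo $V(G)$, the $i$-th row is $cw + \sum_{u \in F_i \setminus G} (u-w)$, and the row $cG$ is $cw$. These points are affinely independent, so the rows form a Cayley sum over $G$. Call these Cayley sums \emph{cells}. Every face of a cell is a cell.

Given a point $\lambda$ of $c\abs{X}$, proceed greedily. If its support $F_1$ is not in $W$, subtract $\mu_1 b_{F_1}$, with $\mu_1$ as large as possible subject to $\mu_1 \le 1$ and the coordinates staying nonnegative. Repeat with the new support, always keeping $\sum \mu_i \le 1$. Stop when $\sum \mu_i = 1$ or the support lies in $W$. The remainder is nonzero because $c > \#F_1$; let $G$ be its support. Then $\lambda$ is in the relative interior of the cell given by $G$ and the $F_i$, with the row $cG$ appended exactly when $\sum \mu_i < 1$. Conversely, on a relative interior point of a cell this procedure returns that cell. So the cells form a polytopal subdivision of $cX$.

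Triangulate each cell by $\Gamma$, using the lexicographic order on $G$. By Theorem~\ref{thm:Gamma}(a) this gives a refinement $X'$, and (a) holds by Theorem~\ref{thm:Gamma}(c). In a maximal cell of $c\sigma$, the $F_i$ descend from $\sigma$ to $G$ one vertex at a time, and the last row is $cw$ modulo $V(G)$. So the Cayley lattice is $L(\sigma)$, which gives (b). A point of a cell with some $\mu_i>0$ has support outside $W$. So a cell meets $c\abs{W}$ only in its row $cG$, if it has one, and (c) follows.
\end{proof}

\subsection{Lowering the index}

A \emph{box point} of an integral simplex $\tau$ is a point
\[
b = \sum_{w \in \tau} x_w w \in \bb Z^d \qquad \text{with } 0 < x_w < 1 \text{ for all } w \text{ and } h := \sum_w x_w \in \bb Z .
\]
Note that $1 \le h \le d$, and that a unimodular simplex has no face with a box point. Box points go back to \cite{KKMS}. The next construction is the case of a single simplex of Liu's subdivisions $\kappa_{T,x}$ and $\sigma_x$ \cite[Sections 4.4 and 5.3]{Liu}. We give the details because we need to know exactly what it does on the other faces.

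\begin{prop} \label{prop:lower}
Suppose that some simplices of $X$ are \emph{marked}, that each marked simplex has a chosen box point, and that no simplex of $X$ has two marked faces. Then $cX$ has a refinement such that:
\begin{enumerate}[label=(\alph*)]
\item It is standard on $c\sigma$ if $\sigma$ has no marked face.
\item If $\sigma$ is maximal and has a marked face, then all maximal simplices in $c\sigma$ have index less than $\ind(\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma$ have the marked face $\tau$, with $b$, $x_w$, and $h$ as above. Put $x_u = 0$ for $u \in \sigma \setminus \tau$. Let $v$ be the first vertex of $\tau$, and let $f$ be the facet of $\sigma$ opposite $v$. Rotate the order of the vertices of $\sigma$ cyclically so that $v$ comes first. This does not change the standard triangulation on any face.

Cut $c\sigma$ into the \emph{layers} $j \le \lambda_v \le j+1$, for $0 \le j \le c-h-1$, and the \emph{top} $(c-h)v + h\sigma$.

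The top contains the lattice point $o = (c-h)v + b$. Triangulate the top by coning from $o$ over the standard triangulations of its facets opposite the vertices $w \in \tau$. The simplices over the facet opposite $w$ have index $x_w \ind(\sigma)$.

In the $j$-th layer, for a face $G$ of $f$, consider the three rows
\[
M = jv + b + (c-j-h)G, \quad R^+ = (j+1)v + (c-j-1)G, \quad R^- = jv + (c-j)G,
\]
in this order. A \emph{cell} is the Cayley sum of a nonempty subset of these rows, where we allow $R^+$ and $R^-$ together only if $G$ omits some vertex of $\tau \setminus \{v\}$. Every face of a cell is a cell. Given a point of the layer, let $s = \lambda_v - j$ and
\[
\mu = \min \Bigl( \frac{s}{x_v},\ \frac{1-s}{1-x_v},\ \min_{w \in \tau \setminus \{v\}} \frac{\lambda_w}{x_w} \Bigr).
\]
Give $M$, $R^+$, and $R^-$ the weights $\mu$, $s - \mu x_v$, and $1 - s - \mu(1-x_v)$, and let $G$ be the support of $(\lambda_u - \mu x_u)_{u \in f}$. The rows of positive weight form a cell with the given point in its relative interior. In any such representation $\mu$ must equal the above minimum, so this cell is unique. Hence the cells subdivide the layer. Triangulate each of them by $\Gamma$.

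The maximal cells are $\Cay(M,R^-)$ and $\Cay(M,R^+)$ over $f$, and $\Cay(M,R^+,R^-)$ over $f \setminus \{w\}$ for $w \in \tau \setminus \{v\}$. Computing determinants in the coordinates $\lambda_v$ and $\lambda_w$ shows that their Cayley lattices have indices
\[
x_v \ind(\sigma), \qquad (1-x_v)\ind(\sigma), \qquad x_w \ind(\sigma),
\]
respectively. This proves (b).

By Theorem~\ref{thm:Gamma}(c), the triangulation is standard on each slice $\lambda_v = j$ between two pieces, so the pieces fit together. On a face $\sigma' \supseteq \tau$ of $\sigma$, the construction restricts to the same construction for $\sigma'$. If $\sigma' \not\supseteq \tau$, then only cells without the row $M$ lie in $c\sigma'$, and $o \notin c\sigma'$. So the restriction is standard by Theorem~\ref{thm:Gamma}(c) and (d). We may therefore use the standard triangulation on all simplices without a marked face.
\end{proof}

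\subsection{Extending from the boundary}

\begin{prop} \label{prop:extend}
Let $Q \subset \bb R^d$ be an integral simplex of dimension $n \ge 2$, and let $T$ be a unimodular triangulation of its relative boundary. For all sufficiently large $K$, the simplex $c^K Q$ has a unimodular triangulation which is standard on $c^K G$ for every $G \in T$. If $n \le 3$, then every $K \ge 3$ works.
\end{prop}

\begin{proof}
By \eqref{eq:compose}, if $K$ works then so does $K+1$. As $c > n$, the simplex $cQ$ has a lattice point in its relative interior. Let $X$ be the cone from this point over $c\,\Gamma_c T$. By \eqref{eq:compose} again, it suffices to find a unimodular refinement of some $c^{K-1} X$ which is standard on the boundary simplices.

Suppose first that $n \le 3$. All lattice points on the boundary are vertices of $X$. So stellar subdivisions at interior lattice points make every simplex empty (free of lattice points other than its vertices) without changing the boundary. Empty triangles are unimodular, which settles $n=2$. Santos and Ziegler \cite{SZ13} proved that if $S$ is an empty tetrahedron and $k$ is composite, then $kS$ has a unimodular triangulation which is standard on each facet. Taking $k = c^2$ settles $n=3$.

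For general $n$, let $q$ be the largest index of a maximal simplex of $X$, and suppose $q>1$. Let $L$ be the lattice of a maximal simplex of index $q$. Let $W$ be the subcomplex generated by the boundary simplices and the maximal simplices with lattice $L$. Let $X'$ be the refinement of $cX$ from Proposition~\ref{prop:separate}. All of its maximal simplices with lattice $L$ lie in $c\abs{W}$.

Choose $x \in N(Q) \setminus L$. For a maximal simplex $\sigma \in X'$ with $L(\sigma) = L$, write $x = \sum_{u \in \sigma} \alpha_u u$ with $\sum \alpha_u = 0$. Let $\tau(\sigma)$ be the face spanned by the vertices with $\alpha_u \notin \bb Z$. Mark this face, with the box point $b = \sum_u (\alpha_u - \lfloor \alpha_u \rfloor) u$.

If $w$ is a vertex of $\tau(\sigma)$, then $x \equiv b - hw$ modulo $L$. So if $\tau(\sigma)$ is also a face of another maximal simplex $\sigma'$ with lattice $L$, then $\tau(\sigma') = \tau(\sigma)$, with the same box point. Thus a simplex with lattice $L$ has exactly one marked face. A boundary simplex has none, since it is unimodular. By Proposition~\ref{prop:separate}(c), no simplex of $X'$ has two marked faces.

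Now apply Proposition~\ref{prop:lower}. We obtain a refinement of $c^2 X$ which is standard on the boundary simplices. The lattice $L$ no longer occurs among its maximal simplices, and every new lattice has index less than $q$. Repeating this finitely many times lowers $q$, and the proposition follows by induction on $q$.
\end{proof}

\section{Main proofs} \label{sec:main}

\subsection{Gluing different dilation factors}

Fix distinct primes $a_0, \dots, a_d \ge d+2$, and put $A = a_0 \cdots a_d$.

\begin{prop} \label{prop:glue}
Let $B$ be a positive real number, or let $B = \infty$ and $d = 3$. There is an integer $N \ge 1$ with the following property. Let $X$ be a complex of integral simplices in $\bb R^d$ such that every $\sigma \in X$ of positive dimension has $\diam \sigma \le B\, g(\sigma)$ and $a_k^N \mid g(\sigma)$ for some $k$. Then $X$ has a unimodular refinement.
\end{prop}

\begin{proof}
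All simplices in this proof have positive dimension. Let $m$ divide $g(\sigma)$. Call a triangulation of $\sigma$, or of its boundary, \emph{$m$-unimodular} if it becomes unimodular after we translate a vertex of $\sigma$ to the origin and divide by $m$. If $T$ is $mn$-unimodular, then $\Gamma_n T$ is $m$-unimodular. For an integer $E \ge 0$, put
\[
m_E(\sigma) = \frac{g(\sigma)}{\gcd(g(\sigma), A^E)} .
\]
If $\tau$ is a face of $\sigma$, then $m_E(\sigma) \mid m_E(\tau)$. If $E \le E'$, then $m_{E'}(\sigma) \mid m_E(\sigma)$.

We define $0 = E_1 \le E_2 \le \dots \le E_d$, independently of $X$ and $N$, so that the following holds for each $i$ whenever $N \ge E_i$.

\medskip
\textbf{Claim:} Let $E = E_i$. The simplices $\sigma \in X$ of dimension at most $i$ have $m_E(\sigma)$-unimodular triangulations $T_\sigma$ such that
\begin{equation} \label{eq:compatible}
T_\sigma|_\tau = \Gamma_{m_E(\tau)/m_E(\sigma)}\, T_\tau \qquad \text{for all faces } \tau \text{ of } \sigma .
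\end{equation}

For $i=1$, leave each edge undivided. Suppose that the claim holds for $i-1$, and put $E = E_{i-1}$. Let $\dim \sigma = i$. By \eqref{eq:compose} and \eqref{eq:compatible}, the triangulations $\Gamma_{m_E(\tau)/m_E(\sigma)} T_\tau$ of the proper faces $\tau$ agree on overlaps. They form an $m_E(\sigma)$-unimodular triangulation $U$ of the boundary of $\sigma$.

Translating a vertex to the origin and dividing by $m_E(\sigma)$ turns $\sigma$ into an integral simplex $Q$ with $\diam Q \le BA^E$, and turns $U$ into a unimodular triangulation $T$ of the boundary of $Q$. These operations preserve the lexicographic order. If $B < \infty$, only finitely many pairs $(Q,T)$ can arise. So there is a single $K$ for which Proposition~\ref{prop:extend} holds for all these pairs and all $c \in \{a_0, \dots, a_d\}$. If $B = \infty$ and $d=3$, we can take $K=3$. Set $E_i = E + K$.

Choose $k$ with $a_k^N \mid g(\sigma)$. Since $N \ge E+K$, the number $m = m_E(\sigma)/a_k^K$ is an integer, and it is a multiple of $m_{E_i}(\sigma)$. Proposition~\ref{prop:extend} with $c = a_k$ gives an $m$-unimodular triangulation of $\sigma$ with boundary $\Gamma_{a_k^K} U$. Apply $\Gamma_{m/m_{E_i}(\sigma)}$ to it, and call the result $T_\sigma$. Finally, for each $\tau$ of dimension less than $i$, replace $T_\tau$ by $\Gamma_{m_E(\tau)/m_{E_i}(\tau)} T_\tau$. By \eqref{eq:compose}, condition \eqref{eq:compatible} now holds for $E_i$. This proves the claim.

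\medskip
Take $N = \max(E_d, 1)$ and $E = E_d$. The triangulations $\Gamma_{m_E(\sigma)} T_\sigma$ are unimodular, and they agree on common faces by \eqref{eq:compose} and \eqref{eq:compatible}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cover} and~\ref{thm:triang}}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $c_0, \dots, c_d$ be the $d+1$ smallest primes which are at least $\gamma_d$, and let $\ell_d = c_0 \cdots c_d\,(6d+6)^{d^2+1}$. By Theorem~\ref{thm:structure}, a polytope whose edges have length at least $\ell_d$ is a union of simplices $p + c_k S$ with $p$ and $S$ integral. Each of these has a unimodular cover by Theorem~\ref{thm:known}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triang}]
For (a), let $N$ be given by Proposition~\ref{prop:glue} for $d=3$ and $B = \infty$. Apply Theorem~\ref{thm:structure} with $c_k = a_k^N$. If the edges of $P$ have length at least $A^N \cdot 24^{10}$, we obtain a triangulation to which Proposition~\ref{prop:glue} applies.

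For (b), choose $d$ primitive facet normals of $P$ whose determinant has the largest absolute value. After a unimodular change of coordinates, their matrix is in Hermite normal form, so its entries are at most $\Delta$ in absolute value. By Cramer's rule, every primitive facet normal is a combination of these with coefficients in $[-1,1]$. Hence all entries of all primitive facet normals are at most $d\Delta$ in absolute value.

Let $B$ be given by Proposition~\ref{prop:graded}. Let $N$ be given by Proposition~\ref{prop:glue} for this $B$, and let $\ell(d,\Delta)$ be given by Proposition~\ref{prop:graded} for this $N$. If the edges of $P$ have length at least $\ell(d,\Delta)$, then Proposition~\ref{prop:graded} gives a triangulation of $P$, and Proposition~\ref{prop:glue} refines it to a unimodular one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT18} K. Adiprasito, G. Liu, and M. Temkin, \emph{Semistable reduction in characteristic 0}, arXiv:1810.03131.

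\bibitem{BG02} W. Bruns and J. Gubeladze, \emph{Unimodular covers of multiples of polytopes}, Doc. Math. 7 (2002), 463--480.

\bibitem{BG09} W. Bruns and J. Gubeladze, \emph{Polytopes, Rings, and K-Theory}, Springer, 2009.

\bibitem{DRS} J. A. De Loera, J. Rambau, and F. Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{Gub12} J. Gubeladze, \emph{Convex normality of rational polytopes with long edges}, Adv. Math. 230 (2012), 372--389.

\bibitem{HHM07} C. Haase, T. Hibi, and D. Maclagan (organizers), \emph{Mini-workshop: Projective normality of smooth toric varieties}, Oberwolfach Rep. 4 (2007).

\bibitem{HPPS} C. Haase, A. Paffenholz, L. C. Piechnik, and F. Santos, \emph{Existence of unimodular triangulations---positive results}, Mem. Amer. Math. Soc. 270 (2021).

\bibitem{Hof52} A. J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952), 263--265.

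\bibitem{KS03} J.-M. Kantor and K. S. Sarkaria, \emph{On primitive subdivisions of an elementary tetrahedron}, Pacific J. Math. 211 (2003), 123--155.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford, and B. Saint-Donat, \emph{Toroidal Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Liu} G. Liu, \emph{Unimodular triangulations of sufficiently large dilations}, arXiv preprint, December 2021.

\bibitem{SZ13} F. Santos and G. M. Ziegler, \emph{Unimodular triangulations of dilated 3-polytopes}, Trans. Moscow Math. Soc. 74 (2013), 293--311.

\end{thebibliography}

\end{document}
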